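\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[Grauert-M\"ulich and the WLP in characteristic $p$]
{A sharp Grauert-M\"ulich theorem and the weak Lefschetz property in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>0$, and let $\shE$ be a semistable rank-$2$ bundle on $\PP^2$ whose generic splitting type has a gap $g\geq 2$. We show that $4c_2-c_1^2\geq g(4q-g)$, where $q$ is the least power of $p$ with $q\geq g$. Up to twists and coordinate changes, equality holds only for $\Syz(X^g,Y^q,Z^q)$. We also give a bound in arbitrary rank. We then construct binomial complete intersections in $K[X,Y,Z]$ without the weak Lefschetz property, in degrees where the monomial ones have it. It follows, for $p\geq5$ and apart from three values of $s$ which we leave undecided, that all Artinian complete intersections of socle degree $s$ in three variables have the weak Lefschetz property if and only if $s\leq 2p-2$.
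\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $f_1,f_2,f_3\in R=K[X,Y,Z]$ be a regular sequence of forms of degrees $d_1,d_2,d_3$. The algebra $A=R/(f_1,f_2,f_3)$ is an Artinian complete intersection of \emph{type} $(d_1,d_2,d_3)$ and \emph{socle degree} $s=d_1+d_2+d_3-3$. It has the \emph{weak Lefschetz property} (WLP) if multiplication by a general linear form has maximal rank in each degree. This property is governed by the restriction to a general line of the \emph{syzygy bundle}, which is defined by
$$0\lto\Syz(f_1,f_2,f_3)\lto\bigoplus_{i=1}^3\O_{\PP^2}(-d_i)\lto\O_{\PP^2}\lto0.$$

In characteristic $0$ the Grauert-M\"ulich theorem says that consecutive entries in the generic splitting type of a semistable bundle differ by at most $1$ (see \cite[Theorem 3.0.1]{HL}). Harima, Migliore, Nagel and Watanabe \cite{HMNW} deduced from it that $A$ always has the WLP. Both theorems fail in characteristic $p$. For bundles this failure was studied by Lange \cite{Lange} and by Ein \cite{Ein}, who bounded it in terms of the Chern classes. For algebras the known classifications concern monomial ideals. Brenner and Kaid \cite{BK} used a theorem of Han \cite{Han,Monsky} to decide the WLP for $(X^d,Y^d,Z^d)$; see also \cite{LZ}. After further work in \cite{Cook,KV,LN}, all monomial complete intersections were treated by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR}. In particular, by \cite[Theorem 1.5]{KMRR} all monomial complete intersections of socle degree $s$ in three variables have the WLP exactly when $s\leq2p-2$ or
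\begin{equation}\label{sporadic}
|s+3-2cp^n|\leq1\quad\text{for some }n\geq1\text{ and }2\leq c\leq p.
\end{equation}

In this paper we ask when the two general theorems remain true in characteristic $p$. For the Grauert-M\"ulich theorem in rank $2$ we find, for each $p$ and each size of the gap, the least discriminant at which it fails and the unique bundle which attains this value (Theorem \ref{sharpgm}). For instance, a semistable bundle with $c_1=0$ and $c_2\leq2p-2$ is trivial on a general line, and this is false for $c_2=2p-1$. Theorem \ref{anyrank} gives a bound in every rank.

The extremal bundles are monomial, but the failure of the WLP is not detected by monomial ideals. We construct binomial complete intersections which fail the WLP because one coefficient takes a special value. They show that the criterion of Brenner and Kaid does not extend to arbitrary forms of degree $d$ (Corollary \ref{equaldegree}). They also show that for $p\geq5$ at most three of the infinitely many socle degrees \eqref{sporadic} survive (Theorem \ref{socle}).

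We do not decide these three values, and we do not classify the individual types for which the WLP always holds. Nor do our results bear on the conjecture that complete intersections in four or more variables have the WLP in characteristic $0$, for which we refer to \cite{BMMN}.

Two ingredients are classical. The passage to the Frobenius level at which the destabilizing subbundle is defined goes back to Ein \cite{Ein}. The elementary transformation along a curve is the method of Bogomolov's restriction theorem (see \cite[Section 7.3]{HL}, and \cite{Hein,Langer} in positive characteristic).

\section{A sharp Grauert-M\"ulich theorem in positive characteristic}

From now on $K$ has characteristic $p>0$, and stability means slope stability. The \emph{discriminant} of a sheaf of rank $r$ on $\PP^2$ is
$$\Delta=2rc_2-(r-1)c_1^2=c_1^2-2r\operatorname{ch}_2.$$
We first recall the form of Bogomolov's inequality that we need.

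\begin{lemma}\label{bogomolov}
Let $\shF$ be a torsion-free sheaf of rank $r$ and slope $\mu$ on the projective plane over an algebraically closed field. If its Harder-Narasimhan slopes lie in $[\mu_-,\mu_+]$, then
$$\Delta(\shF)\geq-r^2(\mu_+-\mu)(\mu-\mu_-).$$
\end{lemma}

\begin{proof}
If $\shF$ is stable, then it is simple and $\operatorname{Ext}^2(\shF,\shF)=\operatorname{Hom}(\shF,\shF(-3))^*=0$. Hence $r^2-\Delta(\shF)=\chi(\shF,\shF)\leq1$, and $\Delta(\shF)\geq0$. In general we refine the Harder-Narasimhan filtration to a filtration with stable torsion-free factors $\shF_i$ of ranks $r_i$ and slopes $\mu_i$. Additivity of the Chern character gives
$$\frac{\Delta(\shF)}r=\sum_i\frac{\Delta(\shF_i)}{r_i}-\sum_ir_i(\mu_i-\mu)^2.$$
Since $\sum_ir_i(\mu_+-\mu_i)(\mu_i-\mu_-)\geq0$, the last sum is at most $r(\mu_+-\mu)(\mu-\mu_-)$.
\end{proof}

Next we introduce the Frobenius thickenings of the generic line. Let $u,v$ be indeterminates. For $q=p^n$, $n\geq0$, we set $k_q=K(u^q,v^q)$ and
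$$C_q=\{Z^q+u^qX^q+v^qY^q=0\}\subset\PP^2_{k_q}.$$
This curve is the generic fiber of the projection to $\mathbb A^2$ of
$$W=\{Z^q+\sigma X^q+\tau Y^q=0\}\subset\PP^2\times\mathbb A^2,$$
where $\sigma=u^q$ and $\tau=v^q$. The variety $W$ is an $\mathbb A^1$-bundle over $\PP^2\setminus\{(0:0:1)\}$. Therefore $C_q$ is integral and regular, its Picard group is generated by $\O(1)$, and its function field is $F(u^q)$, where $F=K(\PP^2)$. The natural morphism $C_1\to C_q$ over $\PP^2$ corresponds to the inclusion $F(u^q)\subseteq F(u)$.

The derivation
$$D=Y^q\frac{\partial}{\partial\sigma}-X^q\frac{\partial}{\partial\tau}$$
of $k_q[X,Y,Z]$ is $R$-linear, raises degrees by $q$ and kills the equation of $C_q$. For each bundle $\shE$ on $\PP^2$ it induces an additive map $D:\shE|_{C_q}\to\shE|_{C_q}(q)$ which satisfies the Leibniz rule. On $F(\sigma)$ the operator $Y^{-q}D$ is $d/d\sigma$.

\begin{lemma}\label{level}
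Let $\shE$ be a semistable bundle on $\PP^2$ with generic splitting type $a_1\geq\ldots\geq a_r$, and suppose that $g=a_\rho-a_{\rho+1}>0$. Then there exist a power $q\geq g$ of $p$ and an exact sequence of bundles
$$0\lto\shN\lto\shE|_{C_q}\lto\shQ\lto0$$
with the following properties.
\begin{enumerate}
\item The pull-back of $\shN$ to $C_1$ is the subbundle $\bigoplus_{i\leq\rho}\O(a_i)$.
\item The $\O_{C_q}$-linear map $\theta:\shN\to\shQ(q)$ induced by $D$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\shN_1=\bigoplus_{i\leq\rho}\O(a_i)\subset\shE|_{C_1}$. We choose an $F$-basis of the generic fiber of $\shE$ for which the generic fiber of $\shN_1$ is the graph of a matrix $\Phi$ with entries in $F(u)$.

Suppose that all entries of $\Phi$ lie in $F$. Then $\Phi$ defines a saturated subsheaf $\shF\subset\shE$. It is a subbundle outside finitely many $K$-points, and $C_1$ passes through no $K$-point. So $\shF|_{C_1}=\shN_1$, which contradicts the semistability of $\shE$.

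Since $\bigcap_qF(u^q)=F$, there is thus a largest $q$ such that $\Phi$ has entries in $F(u^q)$. As $C_q$ is a regular curve, $\Phi$ defines a subbundle $\shN\subset\shE|_{C_q}$. Its pull-back is a subbundle which agrees generically with $\shN_1$, so (1) holds. At the generic point $\theta$ is given by $Y^q\,d\Phi/d\sigma$. The kernel of $d/d\sigma$ on $F(\sigma)$ is $F(\sigma^p)$, so (2) follows from the maximality of $q$. Finally, $\theta$ pulls back to a nonzero map
$$\bigoplus_{i\leq\rho}\O(a_i)\lto\bigoplus_{i>\rho}\O(a_i+q)$$
on $C_1$. Hence $a_\rho\leq a_{\rho+1}+q$.
\end{proof}

In the situation of Lemma \ref{level} we write $k=k_q$ and $C=C_q$. We define a bundle $\shE'$ on $\PP^2_k$ by the elementary transformation
\begin{equation}\label{elementary}
0\lto\shE'\lto\shE_k\lto\shQ\lto0.
\end{equation}
Put $\rho'=r-\rho$, $a=\sum_{i\leq\rho}a_i$ and $b=\sum_{i>\rho}a_i$. Then $\det\shQ=\O_C(b)$. So $\shQ$, viewed as a sheaf on the plane, has $\operatorname{ch}_1=\rho'q$ and $\operatorname{ch}_2=bq-\rho'q^2/2$. This gives
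\begin{equation}\label{chern}
c_1(\shE')=c_1(\shE)-\rho'q,\qquad
\Delta(\shE')=\Delta(\shE)-\rho\rho'q^2-2q(\rho'a-\rho b).
\end{equation}

\begin{theorem}\label{anyrank}
Let $\shE$ be a semistable bundle of rank $r\geq2$ on $\PP^2$ with generic splitting type $a_1\geq\ldots\geq a_r$. If $g=a_\rho-a_{\rho+1}\geq2$ and $q$ is the least power of $p$ with $q\geq g$, then
$$\Delta(\shE)\geq2\rho(r-\rho)gq.$$
In particular, $\shE$ satisfies the Grauert-M\"ulich theorem if $\Delta(\shE)<4(r-1)p$.
\end{theorem}

\begin{proof}
It suffices to prove the inequality for the possibly larger $q$ of Lemma \ref{level}. Let $\mu$ be the slope of $\shE$. We have $\shE_k(-q)\subset\shE'\subset\shE_k$, and $\shE$ stays semistable over $\bar k$. So the Harder-Narasimhan slopes of $\shE'_{\bar k}$ lie in $[\mu-q,\mu]$. The slope of $\shE'$ is $\mu-\rho'q/r$, and Lemma \ref{bogomolov} gives $\Delta(\shE')\geq-\rho\rho'q^2$. By \eqref{chern} we obtain $\Delta(\shE)\geq2q(\rho'a-\rho b)\geq2q\rho\rho'g$.
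\end{proof}

In rank $2$ a second use of $\theta$ leads to the optimal bound.

\begin{theorem}\label{sharpgm}
Let $g\geq2$ and let $q$ be the least power of $p$ with $q\geq g$. Let $\shE$ be a semistable rank-$2$ bundle on $\PP^2$ which splits on a general line $L$ as $\O_L(a)\oplus\O_L(b)$ with $a-b=g$. Then
$$4c_2(\shE)-c_1(\shE)^2\geq g(4q-g).$$
The bundle $\Syz(X^g,Y^q,Z^q)$ satisfies these hypotheses and attains the bound. Up to twists and linear changes of coordinates it is the only one that does.
\end{theorem}

\begin{proof}
We begin with $\shS=\Syz(X^g,Y^q,Z^q)$. All relations among the three forms are generated by the Koszul relations, which have degree at least $g+q>(g+2q)/2$. So $\shS$ is stable. On a general line $X^q$ is a linear combination of $Y^q$ and $Z^q$. This is a nowhere vanishing relation of degree $q$, so the generic splitting type is $(-q,-q-g)$. The defining sequence of $\shS$ gives $\Delta(\shS)=g(4q-g)$.

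Now let $\shE$ be given. The number $g(4q-g)$ increases strictly with $q$, so for the remaining assertions we may let $q$ denote the power given by Lemma \ref{level}. We twist $\shE$ so that $b=0$. Then $\shN=\O_C(g)$ and $\shQ=\O_C$, and \eqref{chern} becomes
$$c_1':=c_1(\shE')=g-q\leq0,\qquad c_2':=c_2(\shE')=c_2(\shE)-gq.$$
The inequality to be proved is $c_2'\geq0$.

Let $m$ be the largest integer with $H^0(\shE'(-m))\neq0$, and let $w\neq0$ be a section. By the maximality of $m$ its zero scheme is finite. We claim that $m\leq0$. To see this we regard $w$ as an element of $H^0(\shE(-m))\otimes_Kk$. If $w|_C=0$, then $H^0(\shE(-m-q))\neq0$, and semistability gives $m\leq g/2-q<0$. Otherwise $w|_C$ is a nonzero section of $\shN(-m)$. Since $\theta\neq0$ and $C$ is integral, the section
$$Y^q\frac{\partial w}{\partial\sigma}-X^q\frac{\partial w}{\partial\tau}$$
has a nonzero image in $\shQ(q-m)$. Hence one of the two sections $\partial w/\partial\sigma$ and $\partial w/\partial\tau$ of $\shE_k(-m)$ has a nonzero image in $\shQ(-m)=\O_C(-m)$. This proves the claim. We distinguish two cases.

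\smallskip
\noindent\textbf{Case 1:} Let $2m>c_1'$. Then $0\leq c_2(\shE'(-m))=c_2'-m(c_1'-m)$. Since $m\leq0$ and $c_1'-m<0$, we get $c_2'\geq0$. Moreover, $c_2'=0$ forces $m=0$.

\smallskip
\noindent\textbf{Case 2:} Let $2m\leq c_1'$. Then $\shE'_{\bar k}$ is semistable, and $4c_2'\geq(c_1')^2\geq0$ by Lemma \ref{bogomolov}. If $c_2'=0$, then $c_1'=0$ and $\chi(\shE')=2$. As $H^2(\shE')=H^0(\shE'(-3))^*=0$, we again find $m=0$.

\smallskip
This proves the inequality. Suppose that $c_2'=0$. Then $w$ is a section of $\shE'$ without zeros, and so $\shE'\cong\O\oplus\O(g-q)$. The dual of \eqref{elementary} is
$$0\lto\shE_k^*\lto\O\oplus\O(q-g)\lto\O_C(q)\lto0.$$
The last map is given by forms $f,h\in k[X,Y,Z]$ of degrees $q$ and $g$ without a common zero on $C$. Thus
$$\shE_k^*(-q)\cong\Syz(f,h,Z^q+\sigma X^q+\tau Y^q).$$
It follows that $\bigoplus_jH^1(\shE^*(j-q))\cong R/I$ for an ideal $I\subset R$ with
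$$I\otimes_Kk=(f,h,Z^q+\sigma X^q+\tau Y^q).$$
So $I$ is a complete intersection of type $(g,q,q)$. It contains $X^q,Y^q,Z^q$, because $1,\sigma,\tau$ are linearly independent over $K$.

If $g=q$, then $I=(X^q,Y^q,Z^q)$. If $g<q$, let $h_0$ span $I_g$. The space $I_q/h_0R_{q-g}$ has dimension $2$, so $h_0$ divides a nonzero linear combination of $X^q,Y^q,Z^q$. Such a combination is the $q$-th power of a linear form. After a change of coordinates we therefore have $h_0=X^g$, and comparing colengths we get $I=(X^g,Y^q,Z^q)$. In both cases $\shE^*(-q)$ and $\shS$ are isomorphic over $k$. Specializing $\sigma$ and $\tau$, we see that they are isomorphic over $K$. Since $\shE\cong\shE^*(g)$, the proof is complete.
\end{proof}

\begin{corollary}\label{gmrange}
A semistable rank-$2$ bundle on $\PP^2$ satisfies the Grauert-M\"ulich theorem in each of the following cases, and none of the bounds can be increased.
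\begin{enumerate}
\item $c_1=0$ and $c_2\leq2p-2$.
\item $c_1=-1$, $p$ is odd and $c_2\leq3p-3$.
\item $c_1=-1$, $p=2$ and $c_2\leq9$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bound in Theorem \ref{sharpgm} increases with $g$, and $g\equiv c_1\pmod2$. So the first failures occur for $(g,q)=(2,p)$, $(3,p)$ and $(3,4)$ respectively.
\end{proof}

\begin{remark}
The bundle $\Syz(X^g,Y^q,Z^q)^{\oplus\rho}$ has discriminant $\rho^2g(4q-g)$. So for $r=2\rho$ Theorem \ref{anyrank} is optimal up to a factor $2$.

By a theorem of Maruyama \cite{Maruyama}, valid in every characteristic, a semistable sheaf of rank less than $n$ on $\PP^n$ stays semistable on a general hyperplane. Hence the inequality of Theorem \ref{sharpgm} holds for semistable rank-$2$ bundles on every $\PP^n$, $n\geq2$.
\end{remark}

\section{The WLP for arbitrary Artinian complete intersections in three variables}

Let $A=R/(f_1,f_2,f_3)$ be a complete intersection of socle degree $s$. For a general linear form $\ell$ and $S=R/(\ell)$ there is a graded free resolution
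\begin{equation}\label{resolution}
0\lto S(-t)\oplus S(-t')\lto\bigoplus_{i=1}^3S(-d_i)\lto S\lto A/\ell A\lto0
\end{equation}
with $t\leq t'$ and $t+t'=s+3$. The generic splitting type of the syzygy bundle is $(-t,-t')$. Following Monsky \cite{Monsky} we call $\delta(f_1,f_2,f_3)=t'-t$ the \emph{syzygy gap}. A nonzero relation of degree $t_0$ among the $f_i$ on a general line gives
\begin{equation}\label{relation}
\delta(f_1,f_2,f_3)\geq d_1+d_2+d_3-2t_0.
\end{equation}
The next lemma is well known (compare \cite{HMNW,BK}).

\begin{lemma}\label{criterion}
Let $d_1\leq d_2\leq d_3$.
\begin{enumerate}
\item If $d_3\geq d_1+d_2$, then $A$ has the WLP.
\item If $d_3<d_1+d_2$, then $\Syz(f_1,f_2,f_3)$ is stable, and $A$ has the WLP if and only if $\delta(f_1,f_2,f_3)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hilbert function of $A$ is symmetric and unimodal. By Gorenstein duality, $A$ has the WLP if and only if $A/\ell A$ vanishes in all degrees greater than $s/2$. In case (1), $A/\ell A$ is a quotient of $S/(f_1,f_2)$, whose top degree is $d_1+d_2-2\leq s/2$. In case (2) the Koszul relations have degree greater than $(s+3)/2$, which gives stability. Moreover $t'\geq(s+3)/2>d_3$. So \eqref{resolution} shows that the top degree of $A/\ell A$ is $t'-2=(s-1+\delta)/2$.
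\end{proof}

\begin{lemma}\label{threshold}
If $s\leq2p-2$, then $A$ has the WLP.
\end{lemma}

\begin{proof}
Suppose that the WLP fails. By Lemma \ref{criterion} the syzygy bundle $\shS$ is stable and $\delta\geq2$. Lemma \ref{level} provides a power $q\geq p$ and a nonzero section of $\shS(t)|_{C_q}$. Since $H^0(\shS(t))=0$, this section has a nonzero image in
$$H^1(\shS(t-q))\otimes_Kk_q=A_{t-q}\otimes_Kk_q.$$
Hence $t\geq q$ and $s+3=2t+\delta\geq2p+2$.
\end{proof}

We turn to algebras without the WLP. The monomial examples we need are a special case of Han's theorem.

\begin{lemma}\label{monomial}
Let $q$ be a power of $p$, let $j\geq1$ and let $2\leq r\leq2q-2$. Then $R/(X^r,Y^{jq},Z^{jq})$ does not have the WLP.
\end{lemma}

\begin{proof}
On a general line $X=\kappa Y+\kappa'Z$ the form $X^q$ divides $(\kappa Y)^{jq}-(-\kappa'Z)^{jq}$. This yields a relation of degree $jq+\max(0,r-q)$. By \eqref{relation} we have $\delta\geq\min(r,2q-r)\geq2$, and Lemma \ref{criterion}(2) applies.
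\end{proof}

The new examples are built from a polynomial with few terms and a root of high order. Let $\alpha>\beta\geq1$ be integers. We call a polynomial
$$P(V)=\sum_{j=0}^{\alpha+\beta-1}\gamma_jV^j\in K[V]$$
\emph{$(\alpha,\beta)$-admissible} if it is divisible by $(1+V)^{2\beta}$, if $\gamma_0=1$, and if $\gamma_j=0$ for $\beta<j<\alpha$. We call $\gamma=\gamma_\beta$ its \emph{parameter}.

\begin{lemma}\label{admissible}
An $(\alpha,\beta)$-admissible polynomial exists in the following cases.
\begin{enumerate}
\item $\beta=1$ and $\alpha\not\equiv1\pmod p$.
\item $\alpha+\beta\leq p$.
\end{enumerate}
In both cases it can be chosen with parameter $\gamma=\prod_{i=0}^{\beta-1}\frac{\alpha+i}{\alpha-\beta+i}$.
\end{lemma}

\begin{proof}
In case (1) the polynomial $(\alpha-1)+\alpha V+(-V)^\alpha$ has a double root at $-1$, and we divide it by $\alpha-1$.

In case (2) the $2\beta+1$ elements of $J=\{0,\ldots,\beta\}\cup\{\alpha,\ldots,\alpha+\beta-1\}$ are distinct modulo $p$. For $j\in J$ put $\omega_j=\prod_{i\in J\setminus\{j\}}(j-i)^{-1}$. Lagrange interpolation gives $\sum_{j\in J}\omega_j\binom jl=0$ for $0\leq l<2\beta$. This means that $\sum_{j\in J}\omega_j(-V)^j$ is divisible by $(1+V)^{2\beta}$. We divide by $\omega_0$, and $(-1)^\beta\omega_\beta/\omega_0$ is the stated product.
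\end{proof}

\begin{theorem}\label{binomial}
Let $P$ be an $(\alpha,\beta)$-admissible polynomial with parameter $\gamma$. Let $q$ be a power of $p$, let $e,\nu$ be integers with $1\leq e\leq\min(\nu,q-\nu)$, and put $N=\alpha q-\nu$. Define
$$(f_1,f_2)=
\begin{cases}
\bigl(X^e(X^N-\gamma Y^N),\ Y^e(Y^N-\gamma X^N)\bigr)&\text{if }\gamma^2\neq1,\\
\bigl(X^N-\gamma Y^N,\ X^{N+e}Y^e\bigr)&\text{if }\gamma^2=1.
\end{cases}$$
Then for every $c\geq1$ the forms $f_1,f_2,Z^c$ are a regular sequence, and
$$\delta(f_1,f_2,Z^c)\geq2e-|c-2\beta q|.$$
\end{theorem}

\begin{proof}
In both cases $f_1$ and $f_2$ are coprime, and the ideal $I=(f_1,f_2)\subset K[X,Y]$ contains the four forms
$$X^e(X^N-\gamma Y^N),\quad Y^e(Y^N-\gamma X^N),\quad X^{N+e}Y^e,\quad X^eY^{N+e}.$$
Indeed, for $\gamma^2\neq1$ the two monomials are linear combinations of $Y^ef_1$ and $X^ef_2$. For $\gamma^2=1$ we use $Y^N-\gamma X^N=-\gamma f_1$.

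On a general line, $Z$ is a nonzero scalar multiple of $X+\lambda_0Y$ with $\lambda_0\neq0$. Put $\lambda=\lambda_0^q$ and $t_0=N+\beta q$. Let $P(U,V)=\sum_j\gamma_jU^{\alpha+\beta-1-j}V^j$ be the homogenization of $P$, and set
\begin{align*}
G_1&=X^{q-\nu}P(X^q,\lambda Y^q)=\sum_j\gamma_j\lambda^jX^{t_0-jq}Y^{jq},\\
G_2&=Y^{q-\nu}P(\lambda Y^q,X^q)=\sum_j\gamma_j\lambda^{\alpha+\beta-1-j}X^{jq}Y^{t_0-jq}.
\end{align*}
Both forms are divisible by $(X^q+\lambda Y^q)^{2\beta}=(X+\lambda_0Y)^{2\beta q}$.

We reduce them modulo $I$. If $0<j<\beta$, then $t_0-jq\geq N+e$ and $jq\geq e$. If $\alpha\leq j\leq\alpha+\beta-1$, then $jq\geq N+\nu\geq N+e$ and $t_0-jq\geq q-\nu\geq e$. All these terms lie in $I$, so only $j=0$ and $j=\beta$ remain. Since $\beta q\geq e$, we have
$$X^{t_0}\equiv\gamma X^{\beta q}Y^N\quad\text{and}\quad Y^{t_0}\equiv\gamma X^NY^{\beta q}.$$
Therefore
\begin{align*}
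G_1&\equiv\gamma\bigl(X^{\beta q}Y^N+\lambda^\beta X^NY^{\beta q}\bigr),\\
G_2&\equiv\gamma\lambda^{\alpha-1}\bigl(X^{\beta q}Y^N+\lambda^\beta X^NY^{\beta q}\bigr).
\end{align*}
So $G=G_2-\lambda^{\alpha-1}G_1$ belongs to $I$. It is not zero, because $X^{t_0}$ occurs in $G_1$ and not in $G_2$. On our line $G$ is a multiple of $Z^{2\beta q}$. After multiplying it by $Z^{\max(0,c-2\beta q)}$ we obtain a nonzero relation of degree $t_0+\max(0,c-2\beta q)$ among $f_1,f_2,Z^c$. The degrees of these three forms add up to $2N+2e+c$, and \eqref{relation} gives the assertion.
\end{proof}

For odd $q$ and $e=\nu=(q-1)/2$ the theorem gives a gap of at least $q-1$ when the degrees add up to $2(\alpha+\beta)q$, an even multiple of $q$. In Han's theorem the gaps caused by $q$ are centered at odd multiples of $q$. This is why we can reach the socle degrees \eqref{sporadic}.

\begin{theorem}\label{socle}
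Let $p\geq5$ and let $s\geq0$ be an integer different from $4p-4$, $4p-3$ and $4p-2$. Then the following conditions are equivalent.
\begin{enumerate}
\item Every Artinian complete intersection $K[X,Y,Z]/(f_1,f_2,f_3)$ of socle degree $s$ has the weak Lefschetz property.
\item We have $s\leq2p-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{threshold} shows that (2) implies (1). So let $s+3\geq2p+2$. If $s+3\not\equiv0,\pm1\pmod{2p}$, then $s+3=2jp+r$ with $j\geq1$ and $2\leq r\leq2p-2$, and Lemma \ref{monomial} gives an algebra without the WLP. Otherwise we write
$$s+3=2(\alpha+1)p+\varepsilon,\qquad\varepsilon\in\{-1,0,1\}.$$
The excluded values of $s$ are those with $\alpha=1$, so $\alpha\geq2$.

\smallskip
\noindent\textbf{Case 1:} Let $\alpha\equiv1\pmod p$, say $\alpha=jp+1$ with $j\geq1$. Then $s+3=2jp^2+(4p+\varepsilon)$, and we apply Lemma \ref{monomial} with $q=p^2$ and $r=4p+\varepsilon$.

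\smallskip
\noindent\textbf{Case 2:} Let $\alpha\not\equiv1\pmod p$. By Lemma \ref{admissible}(1) we can apply Theorem \ref{binomial} with
$$\beta=1,\qquad q=p,\qquad e=\nu=\frac{p-1}2,\qquad c=2p+\varepsilon.$$
We get a complete intersection of type $(\alpha p,\alpha p,c)$ or $(\alpha p-e,\alpha p+e,c)$. It has socle degree $s$ and syzygy gap at least $p-2\geq3$. In both types each degree is less than the sum of the other two. By Lemma \ref{criterion}(2) the WLP fails.
\end{proof}

\begin{remark}
For the three excluded socle degrees the monomial complete intersections have the WLP by \eqref{sporadic}, and we do not know whether all complete intersections have it. We also leave open the analogue of Theorem \ref{socle} for $p=2$ and $p=3$.
\end{remark}

Finally we return to three forms of the same degree. For $\beta\geq1$ put
$$\gamma(\beta)=\frac{(3\beta-1)!\,(\beta-1)!}{((2\beta-1)!)^2}.$$
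This is the parameter of Lemma \ref{admissible} for $\alpha=2\beta$. It is a rational number greater than $1$, and $\gamma(1)=2$. So the hypothesis of the next corollary holds for $\beta=1$ and all $p\geq5$, and for each fixed $\beta$ and all but finitely many $p$.

\begin{corollary}\label{equaldegree}
Let $p>3\beta$ and $\gamma(\beta)\not\equiv\pm1\pmod p$. Let $q=p^n$ with $n\geq1$, and suppose that
$$2\beta q-\frac{q-3}2\leq d\leq2\beta q+\frac{q-3}3.$$
Then there exists a complete intersection of type $(d,d,d)$ without the weak Lefschetz property. If $q=p$, then $K[X,Y,Z]/(X^d,Y^d,Z^d)$ nevertheless has this property.
\end{corollary}

\begin{proof}
We use Theorem \ref{binomial} with $\alpha=2\beta$ and $c=d$, and we put $r=|d-2\beta q|$.

If $d\leq2\beta q$, we take $e=\lfloor(q-r)/2\rfloor$ and $\nu=e+r$. Then $N+e=d$ and $\delta\geq2e-r\geq q-2r-1\geq2$.

If $d>2\beta q$, we take $e=\nu=(q-1)/2$, so that $\delta(f_1,f_2,Z^d)\geq q-1-r$. The forms $X^rf_1,Y^rf_2,Z^d$ are a regular sequence of type $(d,d,d)$. Multiplying a relation among $f_1,f_2,Z^d$ by $X^rY^r$ gives a relation among these forms. Their syzygy gap is therefore at least $q-1-3r\geq2$.

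In both cases the WLP fails by Lemma \ref{criterion}(2).

By the main theorem of \cite{BK}, the monomial algebra can fail the WLP only if $(6k+2)p^i<3d<(6k+4)p^i$ for some integers $k\geq0$ and $i\geq1$. For $q=p$ we have $(6\beta-2)p<3d<(6\beta+1)p<2p^2$, which excludes every $i$.
\end{proof}

\begin{example}
Let $p=5$ and
$$f_1=X^2(X^8-2Y^8),\qquad f_2=Y^2(Y^8-2X^8),\qquad f_3=Z^{10}.$$
The ideal $(f_1,f_2)$ contains $X^{10}Y^2$ and $X^2Y^{10}$. For $\lambda=\lambda_0^5$ we have
$$(Y^3-\lambda X^3)(X+\lambda_0Y)^{10}=X^{10}Y^3-\lambda^3X^3Y^{10}-\lambda X^3f_1+\lambda^2Y^3f_2.$$
This gives a relation of degree $13$ on a general line. So the syzygy gap is at least $4$ and the WLP fails. The socle degree is $27$. By \eqref{sporadic}, every monomial complete intersection in three variables with this socle degree has the WLP in characteristic $5$.
\end{example}

\begin{example}
We compare Corollary \ref{equaldegree} for $\beta=1$ and $q=p$ with the lists in \cite{BK}. For each $d$ we give the primes for which $(X^d,Y^d,Z^d)$ fails the WLP, and then the further primes for which the corollary gives a failing complete intersection of type $(d,d,d)$.

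$d=9$. The monomial list is $2,3,11$, and we add $5$.

$d=10$. The monomial list is $2,3,11,13$, and we add $5$.

$d=12$. The monomial list is $2,11,13,17$, and we add $7$.

$d=14$. The monomial list is $2,5,11,13,17,19$, and we add $7$.

$d=20$. The monomial list is $2,3,5,7,17,19,23,29$, and we add $11$.

$d=31$. The monomial list is $2,3,5,11,29,31,37,41,43$, and we add $17$ and $19$.
\end{example}

\end{document}
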